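\documentclass{amsart}
\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\bfseries\arabic{enumi}.}}

\newcommand{\A}{{\mathcal A}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\bl}{{\boldsymbol{\lambda}}}
\newcommand{\sfB}{{\sf B}}
\newcommand{\la}{\lambda}
\renewcommand{\b}[1]{\mathbf{#1}}
\DeclareMathOperator{\ii}{i}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{Gauss-Manin Eigenvalues for Arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}
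\subjclass[2020]{32S22, 14D05, 52C35, 55N25}
\keywords{hyperplane arrangement, local system, Gauss-Manin connection}

\begin{abstract}
We give a short proof, by comparing two traces, of the Cohen-Orlik
theorem that the eigenvalues of the Gauss-Manin connection of an
arrangement are integral linear combinations of the weights. The proof
covers all arrangements, weights, cohomological degrees and
degenerations. We also show that the original formulation, which admits
arbitrary loops in the moduli space, is false.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $\A$ be an arrangement of $n$ hyperplanes in $\C^\ell$, with
equations $f_1,\dots,f_n$ and complement $M$. For weights
$\bl=(\la_1,\dots,\la_n)\in\C^n$, write $f^\bl=\prod f_j^{\la_j}$. The
branches of $f^{-\bl}$ span a rank one local system $\LL$ on $M$, whose
monodromy about the $j$-th hyperplane is $t_j=\exp(-2\pi\ii\la_j)$. Let
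$\sfB\subset(\CP^\ell)^n$ be a connected component of the space of
arrangements with the combinatorial type of $\A$. Carrying the
arrangement and its equations around a loop $\gamma$ in $\sfB$ produces
an automorphism $\Psi^q(\gamma)$ of $H^q(M;\LL)$. A \emph{Gauss-Manin
connection matrix} for $\gamma$ is a matrix $Y$ with
$\Psi^q(\gamma)=\exp(-2\pi\ii Y)$.

For non-resonant weights, Terao \cite{T} proved that the Gauss-Manin
connection has logarithmic poles along the boundary of $\sfB$. Its
residues had integral linear combinations of the weights as eigenvalues
in the cases he computed, and he asked whether they always do. The main
theorem of Cohen and Orlik \cite[Thm.~4.4]{CO1} asserts that, for all
$\A$, $\bl$ and $q$, every loop $\gamma$ has a connection matrix with
eigenvalues of this kind.

The words ``every loop'' must be corrected. In
Section~\ref{sec:example} we exhibit three points on a line, real
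weights, and a loop for which $\Psi^1(\gamma)$ has an eigenvalue of
modulus $3+2\sqrt2$. So the statement cannot be proved as written. We
prove it, in Theorem~\ref{thm:main}, for all \emph{boundary loops}, the
loops which encircle a holomorphic degeneration of the arrangement.
These include the loops about boundary divisors, which are the subject
of Terao's question, and to which Cohen and Orlik confine the statement
in their later survey \cite[Thm.~8.1]{CO5}. The degeneration may have
any codimension, and no condition is placed on $\A$, $\bl$ or $q$.

The idea is as follows. In Sections~\ref{sec:groups}
and~\ref{sec:reps} we pass to the homology of a pair of generic sections
of $M$, where the monodromy is a matrix $\Phi(\b{x})$ of Laurent
polynomials. In Section~\ref{sec:GM}, Cramer's rule shows that the
periods of this pair satisfy a differential equation with a simple pole,
whose residue is linear in $\bl$. Let $\mu_1,\dots,\mu_r$ be the
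eigenvalues of the residue, and write
$\tr\Phi(\b{x})=\sum a_{\b{m}}\b{x}^{\b{m}}$. Rescaling the weights and
computing the trace of the monodromy in both ways gives
\begin{equation}\label{eq:trace}
\sum_{i=1}^r e^{\tau\mu_i}
=\sum_{\b{m}\in\Z^n}a_{\b{m}}\,e^{\tau\,\b{m}\cdot\bl}
\qquad\text{for all }\tau\in\C.
\end{equation}
Distinct exponential functions are linearly independent, so each $\mu_i$
is one of the numbers $\b{m}\cdot\bl$. The corresponding results for
Terao's residues and for Orlik-Solomon algebra cohomology are read off
in Section~\ref{sec:comb}. We quote only three classical facts on the
topology of arrangements, stated in Theorem~\ref{thm:classical}.

Pairs of generic sections, and Laurent polynomial matrices acting on
them, come from Cohen \cite{C} and Cohen-Orlik \cite{CO1}. The argument
of \cite{CO1} then treats an eigenvalue of such a matrix as a
single-valued function on $(\C^*)^n$, in the proof of Theorem 3.4 there.
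This step makes no use of the nature of the loop, and it is the one that
fails in our example. The sequels \cite{CO2,CO3,CO4} take another route
for codimension one degenerations. They start from the general position
matrices of Aomoto-Kita \cite{AK}, analyze the possible degenerations,
and diagonalize the resulting endomorphisms by a recursion. This
identifies the eigenvalues, which we do not attempt. In return, we need
none of these steps, no non-resonance theorem, and no resolution of
singularities.

The closest precedent for \eqref{eq:trace} that we know concerns Feynman
integrals. Lee and Pomeransky \cite[App.~A]{LP} use periodicity of the
monodromy in the dimension parameter to show that the local exponents
are affine functions of that parameter with rational slope. Playing a
residue against its exponential is also the principle of Brieskorn's
proof of the monodromy theorem \cite{B1}. Our differential equation is a
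version, for relative cycles, of those in \cite{AK}.

\section{Cohomology Groups}
\label{sec:groups}

As in \cite{CO1}, assume that $\A$ has $\ell$ independent hyperplanes.
Account for the hyperplane at infinity by setting $f_{n+1}=1$ and
$\la_{n+1}=-\sum_{j=1}^n\la_j$. The combinatorial type of $\A$ is the
list of linearly independent subsets of $\{f_1,\dots,f_{n+1}\}$.

Given affine coordinates $\b{u}=(u_1,\dots,u_\ell)$, put
\[
\FF^q=\{u_{q+1}=\dots=u_\ell=0\},\qquad M^q=M\cap\FF^q
\qquad(0\le q\le\ell),
\]
and $M^{-1}=\emptyset$. The flag $\FF$ is \emph{generic} if, for each
$q$, every independent subset of $\{f_1,\dots,f_{n+1}\}$ with at most
$q+1$ elements remains independent on $\FF^q$. This is transversality to
the projective closure of $\A$. It holds for almost all coordinates, and
we assume it. Let $A^\bullet(M)$ be the $\C$-algebra of differential
forms generated by the $d\log f_j$, and define $A^\bullet(M^q)$ in the
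same way.

\begin{thm}\label{thm:classical}
The following hold for every arrangement.
\begin{enumerate}
\item\label{item:lef}
\textup{(Lefschetz theorem \cite{HL}, see also \cite{DP}.)}
Up to homotopy equivalence relative to $M^{q-1}$, the space $M^q$ is
obtained from $M^{q-1}$ by attaching finitely many $q$-cells.
\item\label{item:bos}
\textup{(Brieskorn \cite{B2}, Orlik-Solomon \cite{OS}.)}
The map $A^\bullet(M)\to H^\bullet(M;\C)$ is an isomorphism, and the
relations among the generators $d\log f_j$ depend only on the
combinatorial type.
\item\label{item:iso}
\textup{(Isotopy theorem, see Randell \cite{Ra}.)}
In a smooth family of arrangements of constant combinatorial type, the
ambient space together with its hyperplanes is locally topologically
trivial over the base.
\end{enumerate}
\end{thm}

A holomorphic $q$-form on $M^q$ is closed and restricts to zero on
$M^{q-1}$, for reasons of dimension. It can therefore be integrated over
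relative homology classes.

\begin{prop}\label{prop:pair}
Let $0\le q\le\ell$.
\begin{enumerate}
\item\label{item:sub}
For all weights, $H^q(M;\LL)\to H^q(M^q;\LL)$ is injective, and
$H^q(M^q,M^{q-1};\LL)\to H^q(M^q;\LL)$ is surjective.
\item\label{item:per}
Integration is an isomorphism $A^q(M^q)\to H^q(M^q,M^{q-1};\C)$.
\end{enumerate}
\end{prop}
\begin{proof}
By Theorem~\ref{thm:classical}.\ref{item:lef}, $M$ is built from $M^q$
with cells of dimension greater than $q$, and $M^{q-1}$ is built with
cells of dimension less than $q$. This gives the first claim. By
Theorem~\ref{thm:classical}.\ref{item:bos}, the restriction
$H^{q-1}(M^q;\C)\to H^{q-1}(M^{q-1};\C)$ is onto. So in
\[
A^q(M^q)\longrightarrow H^q(M^q,M^{q-1};\C)\longrightarrow H^q(M^q;\C)
\]
the second map is injective. The composite is bijective, hence so is the
first map.
\end{proof}

\section{Representations}
\label{sec:reps}

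Let $\DD\subset\C$ be a disk about $0$ with coordinate $s$, and let
$\DD^*=\DD\setminus\{0\}$. A \emph{degeneration} is a holomorphic map
$g:\DD\to(\CP^\ell)^n$ with $g(\DD^*)\subset\sfB$. Nothing is required
of $g(0)$. A \emph{boundary loop} is a loop freely homotopic in $\sfB$
to $\theta\mapsto g(\epsilon e^{\ii\theta})$, $0\le\theta\le2\pi$, for
some degeneration $g$ and small $\epsilon>0$. A meridian of a boundary
divisor is an example, whether the divisor lies in the closure of $\sfB$
or in a blow-up of it.

Fix such a loop $\gamma$. Lift $g$ to equations $f_j(s,\b{u})$ with
coefficients holomorphic on $\DD$, and let $M_s$ be the complement at
$s\in\DD^*$. The branches of $f^{-\bl}$ define $\LL$ on the union of the
$M_s$. Up to conjugacy, $\Psi^q(\gamma)$ is the monodromy of
$H^q(M_s;\LL)$ about $s=0$.

\begin{rem}
The choice of equations is harmless. Multiplying each $f_j$ by a nowhere
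zero function on the loop, with winding number $k_j$, multiplies
$\Psi^q(\gamma)$ by $t_1^{k_1}\cdots t_n^{k_n}$. This adds the scalar
$\sum k_j\la_j$ to a connection matrix.
\end{rem}

Choose coordinates whose flag is generic for one value of $s\in\DD^*$.
Then shrink $\DD$ so that each minor of the coefficient matrix of
$f_1,\dots,f_{n+1},u_1,\dots,u_\ell$ vanishes either identically or
nowhere on $\DD^*$. The same flag is now generic for every $s\in\DD^*$.
By Theorem~\ref{thm:classical}.\ref{item:iso}, applied with the
coordinate hyperplanes adjoined, the triples $(M_s,M^q_s,M^{q-1}_s)$
form a locally trivial family over $\DD^*$.

Fix $q$, and consider the covering space
\[
\widetilde M^q_s=\{(\b{u},\b{w})\in M^q_s\times\C^n\mid
e^{w_j}=f_j(s,\b{u})\text{ for }1\le j\le n\},
\]
on which $f^\bl=e^{\bl\cdot\b{w}}$ is single-valued. Let $x_j$ be the
deck transformation which adds $2\pi\ii$ to $w_j$, and let
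$\Lambda=\C[x_1^{\pm1},\dots,x_n^{\pm1}]$. Lifts of the cells in
Theorem~\ref{thm:classical}.\ref{item:lef} give a basis
$\sigma_1,\dots,\sigma_r$ of the $\Lambda$-module
$H_q(\widetilde M^q_s,\widetilde M^{q-1}_s;\C)$. Choose this basis at a
point $s_0\in\DD^*$, and extend it by parallel translation. After one
turn about $0$, the row $(\sigma_1,\dots,\sigma_r)$ returns multiplied
on the right by a matrix
\[
\Phi(\b{x})\in\GL_r(\Lambda).
\]
We write $\Phi(e^{2\pi\ii\bl})$ for its value at
$x_j=e^{2\pi\ii\la_j}$.

\begin{prop}\label{prop:eigen}
For all weights, each eigenvalue of $\Psi^q(\gamma)$ is an eigenvalue of
$\Phi(e^{2\pi\ii\bl})^{-1}$.
\end{prop}
\begin{proof}
The transformation $x_j$ multiplies $f^\bl$ by $e^{2\pi\ii\la_j}$, and
the branches of $f^\bl$ span the dual local system $\LL^\vee$. So the
$\sigma_k$ specialize to a basis of
$H_q(M^q_s,M^{q-1}_s;\LL^\vee)$, with monodromy $\Phi(e^{2\pi\ii\bl})$.
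The monodromy of the dual space $H^q(M^q_s,M^{q-1}_s;\LL)$ is the
inverse transpose. The maps of
Proposition~\ref{prop:pair}.\ref{item:sub} commute with parallel
translation, and exhibit $H^q(M_s;\LL)$ as a subquotient of this space.
\end{proof}

\section{Connections}
\label{sec:GM}

Restrict the $f_j$ to $\FF^q$, and homogenize them to linear forms in
$u_0,\dots,u_q$, so that $f_{n+1}=u_0$. Put $f_0=u_q$. Then $M^{q-1}_s$
is the locus $f_0=0$ in $M^q_s$. For a tuple $S=(j_0,\dots,j_q)$, let
$D_S=D_S(s)$ be the determinant of $f_{j_0},\dots,f_{j_q}$, and let
$S_k^j$ be the tuple in which $j$ replaces $j_k$. Call $S$
\emph{independent} if its entries lie in $\{1,\dots,n+1\}$ and
$D_S\ne0$ on $\DD^*$. For such $S$ set, in the chart $u_0=1$,
\begin{equation}\label{eq:form}
\omega_S=d\log\frac{f_{j_1}}{f_{j_0}}\wedge\dots\wedge
d\log\frac{f_{j_q}}{f_{j_0}}
=\frac{D_S\,du_1\wedge\dots\wedge du_q}{f_{j_0}\cdots f_{j_q}}.
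\end{equation}
These forms span $A^q(M^q_s)$, which has dimension $r$ by
Proposition~\ref{prop:pair}.\ref{item:per}. Select a basis
$\eta_1,\dots,\eta_r$ from among them. By
Theorem~\ref{thm:classical}.\ref{item:bos}, each $\omega_S$ is a
combination of the $\eta_i$ with coefficients independent of $s$. The
period matrix
\[
P(s,\bl)=\Bigl(\int_{\sigma_k}f^\bl\eta_i\Bigr)_{1\le i,k\le r}
\]
is entire in $\bl$, since the cycles are compact. One turn about $s=0$
takes $P$ to $P\,\Phi(e^{2\pi\ii\bl})$.

\begin{prop}\label{prop:ode}
There is a matrix $N(s,\bl)$, whose entries are linear forms in $\bl$
with coefficients holomorphic on all of $\DD$, such that
\begin{equation}\label{eq:ode}
s\,\frac{dP}{ds}=N(s,\bl)\,P.
\end{equation}
\end{prop}
\begin{proof}
Let $S$ be independent. As the flag is generic, each $D_{S_k^0}$ is
nonzero. So we may use $v_k=(D_{S_k^0}/D_S)f_{j_k}$, $0\le k\le q$, as
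homogeneous coordinates. By Cramer's rule,
\[
f_j=\sum_{k=0}^q c_{jk}(s)\,v_k,\quad\text{where}\quad
c_{jk}=D_{S_k^j}\big/D_{S_k^0}.
\]
In these coordinates neither $f_0=v_0+\dots+v_q$ nor $\omega_S$ depends
on $s$. A compact relative cycle $\sigma$ thus remains a relative cycle
when $s$ changes slightly, and represents its own parallel translate. In
$\int_\sigma f^\bl\omega_S$, only the factor
$f^\bl=\prod_{j=1}^{n+1}f_j^{\la_j}$ varies, and its logarithmic
derivative is $\sum_{j,k}\la_jc'_{jk}v_k/f_j$. If $S_k^j$ is not
independent, then $c_{jk}$ is identically zero. Otherwise
\eqref{eq:form} gives $(c_{jk}v_k/f_j)\,\omega_S=\omega_{S_k^j}$. Hence
\begin{equation}\label{eq:derivative}
\frac{d}{ds}\int_\sigma f^\bl\omega_S
=\sum_{j,k}\la_j\,\frac{c'_{jk}}{c_{jk}}\int_\sigma f^\bl\omega_{S_k^j},
\end{equation}
the sum being over the pairs for which $S_k^j$ is independent. Each
$c_{jk}$ in the sum is meromorphic on $\DD$, with no zero or pole in
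$\DD^*$, so $sc'_{jk}/c_{jk}$ is holomorphic on $\DD$. Expressing the
$\omega_{S_k^j}$ in terms of the $\eta_i$ yields \eqref{eq:ode}.
\end{proof}

Let $\Omega(\bl)=N(0,\bl)$ be the residue.

\begin{thm}\label{thm:factor}
There are $\b{m}_1,\dots,\b{m}_r\in\Z^n$ such that, for all $\bl$,
\[
\det\bigl(z-\Omega(\bl)\bigr)=\prod_{i=1}^r(z-\b{m}_i\cdot\bl)
\quad\text{and}\quad
\det\bigl(z-\Phi(\b{x})\bigr)=\prod_{i=1}^r(z-\b{x}^{\b{m}_i}).
\]
\end{thm}
\begin{proof}
By Proposition~\ref{prop:pair}.\ref{item:per}, $P(s_0,\b{0})$ is
invertible. So for $\bl$ near $\b{0}$, $P$ is a fundamental solution of
\eqref{eq:ode}. On the circle $s=\epsilon e^{\ii\theta}$ the equation
reads $dP/d\theta=\ii N(\epsilon e^{\ii\theta},\bl)P$. Its solution
operator from $\theta=0$ to $\theta=2\pi$ is conjugate to
$\Phi(e^{2\pi\ii\bl})$ for each $\epsilon$, and tends to
$\exp(2\pi\ii\Omega(\bl))$ as $\epsilon\to0$. Therefore
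\begin{equation}\label{eq:charpoly}
\det\bigl(z-\exp(2\pi\ii\Omega(\bl))\bigr)
=\det\bigl(z-\Phi(e^{2\pi\ii\bl})\bigr).
\end{equation}
Both sides are entire in $\bl$, so this holds for all weights.

Write $\tr\Phi(\b{x})=\sum a_{\b{m}}\b{x}^{\b{m}}$. Take $\bl$ such that
the finitely many numbers $\b{m}\cdot\bl$ with $a_{\b{m}}\neq0$ are
distinct, and let $\mu_1,\dots,\mu_r$ be the eigenvalues of
$\Omega(\bl)$. Apply \eqref{eq:charpoly} to the weights
$\tau\bl/2\pi\ii$ and compare traces. Since $\Omega$ is linear, we get
\[
\sum_{i=1}^r e^{\tau\mu_i}
=\sum_{\b{m}}a_{\b{m}}\,e^{\tau\,\b{m}\cdot\bl}
\qquad\text{for all }\tau\in\C.
\]
The functions $\tau\mapsto e^{\tau\mu}$, $\mu\in\C$, are linearly
independent. So the $a_{\b{m}}$ are nonnegative integers, and the list
$\mu_1,\dots,\mu_r$ consists of the numbers $\b{m}\cdot\bl$, each taken
$a_{\b{m}}$ times. Let $\b{m}_1,\dots,\b{m}_r$ list the vectors $\b{m}$
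with these multiplicities, which do not depend on $\bl$. The first
formula now holds for a dense set of weights, hence for all weights. The
second follows from \eqref{eq:charpoly}.
\end{proof}

\begin{thm}\label{thm:main}
Let $\A$ be any arrangement, $\gamma$ any boundary loop in $\sfB$, and
$0\le q\le\ell$. There are $\b{m}_1,\dots,\b{m}_r\in\Z^n$ such that, for
every system of weights $\bl$, the automorphism $\Psi^q(\gamma)$ of
$H^q(M;\LL)$ has a Gauss-Manin connection matrix whose eigenvalues are
among the integral linear combinations
$\b{m}_1\cdot\bl,\dots,\b{m}_r\cdot\bl$.
\end{thm}
\begin{proof}
By Proposition~\ref{prop:eigen} and Theorem~\ref{thm:factor}, the
restriction of $\Psi^q(\gamma)$ to any generalized eigenspace is
$\exp(-2\pi\ii\,\b{m}_i\cdot\bl)\,U$ for some $i$ and some unipotent
$U$. On this space take $Y=(\b{m}_i\cdot\bl)\id-(2\pi\ii)^{-1}\log U$,
where $\log U$ is the nilpotent logarithm.
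\end{proof}

\begin{rem}
Any other choice of logarithm changes the eigenvalues by integers. Since
commuting matrices can be put in triangular form simultaneously, the
theorem extends to every element of a subgroup of $\pi_1(\sfB)$
generated by commuting boundary loops.
\end{rem}

\section{Combinatorial Connections}
\label{sec:comb}

Two specific connection matrices are attached to the Orlik-Solomon
algebra $A^\bullet=A^\bullet(M_s)$ and the form
$\omega_\bl=\sum_{j=1}^n\la_j\,d\log f_j$. Theorem~\ref{thm:factor}
gives their eigenvalues with no ambiguity by integers.

The first is Terao's. He works with weights for which the natural map
$A^\ell/(\omega_\bl\wedge A^{\ell-1})\to H^\ell(M_s;\LL)$ is an
isomorphism for all $s$. The source is independent of $s$, so this
trivializes the cohomology bundle. Take $q=\ell$ above.

\begin{cor}
In this trivialization, the Gauss-Manin connection over $\DD^*$ has at
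most a simple pole at $0$, and the eigenvalues of its residue are among
the $\b{m}_i\cdot\bl$.
\end{cor}
\begin{proof}
The period vectors $(\int_\sigma f^\bl\eta_i)_i$ of the classes
$\sigma\in H_\ell(M_s;\LL^\vee)$ fill out the annihilator
$W\subset\C^r$ of $\omega_\bl\wedge A^{\ell-1}$, which is independent of
$s$. Absolute cycles are relative cycles, so these vectors satisfy
\eqref{eq:ode}. Thus $N(s,\bl)$ preserves $W$, and $N|_W\,ds/s$ is the
transpose of the connection form. Its residue is $\Omega(\bl)|_W$.
\end{proof}

For a disk transverse to a boundary divisor, this answers Terao's
question.

The second is the \emph{formal connection} of \cite{CO1}, which we form
using the flag of Section~\ref{sec:reps}. Let $X(\b{t})$ be the
monodromy of $H^q(M^q_s,M^{q-1}_s;\LL)$, that is, the inverse transpose
of $\Phi(t_1^{-1},\dots,t_n^{-1})$. The formal connection matrix is the
linear term in $\b{y}$ of $X(e^{y_1},\dots,e^{y_n})$. The
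\emph{combinatorial connection} is defined in \cite[\S5]{CO1} as the map
which this matrix induces, at $\b{y}=\bl$, on the subquotient
$H^q(A^\bullet,\omega_\bl\wedge)$.

\begin{cor}
For a boundary loop, the formal connection matrix has eigenvalues
$\b{m}_1\cdot\b{y},\dots,\b{m}_r\cdot\b{y}$. Hence, for all weights, the
eigenvalues of the combinatorial connection are among the
$\b{m}_i\cdot\bl$.
\end{cor}
\begin{proof}
Since $N(s,\b{0})=0$, the invertible matrix $P(s,\b{0})$ is constant,
and so $X(\b{1})=\id$. The linear term is therefore the limit of
$(X(e^{\epsilon\b{y}})-\id)/\epsilon$ as $\epsilon\to0$. By
Theorem~\ref{thm:factor}, this quotient has eigenvalues
$(e^{\epsilon\,\b{m}_i\cdot\b{y}}-1)/\epsilon$, which tend to
$\b{m}_i\cdot\b{y}$.
\end{proof}

\section{An Example}
\label{sec:example}

Let $\A$ consist of three points of $\C$, with equations $f_j=u-z_j$.
Then $\sfB$ is the space of ordered triples of distinct points, and
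$\pi_1(\sfB)$ is the pure braid group. Its standard generators $A_{i,j}$
are boundary loops, coming from the collisions $z_i=z_j$.

\subsection{Boundary Loops}
Take $q=1$, keep the points away from $\FF^0=\{0\}$, and put
$I_i=\int_\sigma f^\bl\,d\log f_i$. For $S=(4,i)$, formula
\eqref{eq:derivative} becomes
\begin{equation}\label{eq:three}
dI_i=\sum_{j\ne i}\la_j(I_i-I_j)\,d\log(z_i-z_j)
+(\la_1I_1+\la_2I_2+\la_3I_3)\,d\log z_i.
\end{equation}
The residues for $A_{1,2}$ and $A_{2,3}$ are
\[
\Omega_{1,2}=\begin{bmatrix}\la_2&-\la_2&0\\-\la_1&\la_1&0\\0&0&0
\end{bmatrix}
\quad\text{and}\quad
\Omega_{2,3}=\begin{bmatrix}0&0&0\\0&\la_3&-\la_3\\0&-\la_2&\la_2
\end{bmatrix},
\]
with eigenvalues $0,0,\la_1+\la_2$ and $0,0,\la_2+\la_3$ respectively.

\subsection{Arbitrary Loops}
Now let $\gamma=A_{1,2}^{}A_{2,3}^{-1}$ and
$\bl=(\frac12,\frac12,\frac12)$. The double cover $v^2=f_1f_2f_3$ of $M$
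is an elliptic curve $E$ with its four ramification points removed. The
group $H^1(M;\LL)$ is the part of the first cohomology of this cover on
which $v\mapsto-v$ acts by $-1$. The classes of small circles about the
four punctures are invariant, so this part is $H^1(E;\C)$.

The braids $A_{1,2}$ and $A_{2,3}$ are squares of half twists, and these
half twists lift to Dehn twists about two curves on $E$ which cross
once. In a suitable basis, therefore,
\[
\Psi^1(\gamma)=\pm\begin{bmatrix}1&2\\0&1\end{bmatrix}
\begin{bmatrix}1&0\\-2&1\end{bmatrix}^{-1}
=\pm\begin{bmatrix}5&2\\2&1\end{bmatrix},
\]
where the sign allows for any other choice of equations along the loop.
The eigenvalues have moduli $3\pm2\sqrt2$. So a matrix $Y$ with
$\exp(-2\pi\ii Y)=\Psi^1(\gamma)$ has no real eigenvalue, while every
integral linear combination of the weights is real. Thus
\cite[Thm.~4.4]{CO1} fails for this loop.

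Using the formal connection in place of a logarithm does not help. By
\eqref{eq:three}, with the origin far from the moving points, the formal
connection matrix of $\gamma$ is conjugate to the transpose of
$\Omega_{1,2}-\Omega_{2,3}$. At the weights above, its eigenvalues are
$0$ and $\pm\sqrt3/2$.

\begin{thebibliography}{CO5}

\bibitem[AK]{AK} K.~Aomoto and M.~Kita,
\emph{Theory of Hypergeometric Functions}, Springer, Tokyo, 2011.

\bibitem[B1]{B1} E.~Brieskorn,
\emph{Die Monodromie der isolierten Singularit\"aten von
Hyperfl\"achen}, Manuscripta Math. \textbf{2} (1970), 103--161.

\bibitem[B2]{B2} E.~Brieskorn, \emph{Sur les groupes de tresses},
S\'eminaire Bourbaki 1971/72, Lecture Notes in Math. \textbf{317},
Springer, 1973, 21--44.

\bibitem[C]{C} D.~Cohen,
\emph{Cohomology and intersection cohomology of complex hyperplane
arrangements}, Adv. Math. \textbf{97} (1993), 231--266.

\bibitem[CO1]{CO1} D.~Cohen and P.~Orlik,
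\emph{Gauss-Manin connections for arrangements}, arXiv:math/0105063.
A version subtitled \emph{I Eigenvalues} appeared in Compositio Math.
\textbf{136} (2003), 299--316. Our numbering and comments refer only to
the arXiv text.

\bibitem[CO2]{CO2} D.~Cohen and P.~Orlik,
\emph{Gauss-Manin connections for arrangements, II Nonresonant weights},
Amer. J. Math. \textbf{127} (2005); arXiv:math/0207114.

\bibitem[CO3]{CO3} D.~Cohen and P.~Orlik,
\emph{Gauss-Manin connections for arrangements, III Formal connections},
Trans. Amer. Math. Soc. \textbf{357} (2005); arXiv:math/0307210.

\bibitem[CO4]{CO4} D.~Cohen and P.~Orlik,
\emph{Gauss-Manin connections for arrangements, IV Nonresonant
eigenvalues}, Comment. Math. Helv. \textbf{81} (2006), 883--909.

\bibitem[CO5]{CO5} D.~Cohen and P.~Orlik,
\emph{Stratified Morse theory in arrangements}, arXiv:math/0603471.

\bibitem[DP]{DP} A.~Dimca and S.~Papadima,
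\emph{Hypersurface complements, Milnor fibers and higher homotopy groups
of arrangements}, Ann. of Math. \textbf{158} (2003), 473--507.

\bibitem[HL]{HL} H.~Hamm and L\^e D\~ung Tr\'ang,
\emph{Un th\'eor\`eme de Zariski du type de Lefschetz},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{6} (1973), 317--355.

\bibitem[LP]{LP} R.~N.~Lee and A.~A.~Pomeransky,
\emph{Monodromy of multiloop integrals in $d$ dimensions},
arXiv:2506.18452.

\bibitem[OS]{OS} P.~Orlik and L.~Solomon,
\emph{Combinatorics and topology of complements of hyperplanes},
Invent. Math. \textbf{56} (1980), 167--189.

\bibitem[Ra]{Ra} R.~Randell,
\emph{Lattice-isotopic arrangements are topologically isomorphic},
Proc. Amer. Math. Soc. \textbf{107} (1989), 555--559.

\bibitem[T]{T} H.~Terao,
\emph{Moduli space of combinatorially equivalent arrangements of
hyperplanes and logarithmic Gauss-Manin connections},
Topology Appl. \textbf{118} (2002), 255--274.

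\end{thebibliography}

\end{document}
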